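\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{From the mapping to the diffusion equation for particles in an oscillating potential well}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a particle in an oscillating potential well is usually described by a diffusion equation, on the assumption that successive phases are random. We derive this equation from the deterministic mapping, multiple reflections included. Let $\delta$ be the amplitude and $N_c$ the dimensionless frequency of the well. As $N_c\to\infty$, the energy after $n\gg1$ iterations follows the diffusion equation with $D=\delta^2/2$ and a reflecting lower boundary. This holds for $n\le N_c^{4/5-\epsilon}$ at every frequency, and for $n\le N_c^{12/13-\epsilon}$ outside a set of frequencies of zero density. We also prove that the largest energy reachable from the bottom of the phase space is of order $(\delta N_c)^{2/3}$. With a noise as small as any power of $1/N_c$, most particles reach the energy $N_c^{2/3-\epsilon}$ at least diffusively. Finally, we show that the published saturation value of the diffusion model is too small by a factor $\sqrt2$.
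\end{abstract}

\maketitle

\section{Introduction}

Periodically driven particles often gain energy as if they performed a random walk. This happens in Fermi acceleration \cite{LL,palmero}, in rapidly driven chaotic systems \cite{HJ} and in oscillating wells and barriers \cite{mateos,luna,costa}. The motion is deterministic in all of these cases, so one has to ask why a diffusion equation applies, and for how long.

Leonel, Kuwana, Yoshida and de Oliveira \cite{source} applied such an equation to a well with an oscillating bottom. They treated the chaotic particles as random walkers and took the position $e_{fisc}$ of the first invariant spanning curve from simulations. They recovered the exponents $\beta=1/2$ of the growth, $\alpha=2/3$ of the saturation and $z=4/3$ of the crossover. Their saturation energy fell below the simulated one, which they attributed to stability islands. Related studies, including recent ones, also assume random phases \cite{LK,palmero,L26}, and the spanning curve has been located by a formal comparison with the standard map \cite{saif}.

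The closest rigorous results known to us concern the standard map with a large constant parameter $K$. Blumenthal, De Simoi and Zhang \cite{BDZ} proved a central limit theorem for $n\ll K^{1/4}$. Positive Lyapunov exponents were obtained with a very weak noise \cite{BXY}, and recently without noise \cite{OAI,slij}, but they do not by themselves give a diffusion law. In the well, the local parameter $K\sim N_c/e^{3/2}$ depends on the energy $e$, and the mapping is discontinuous at low energy. With $e\sim\sqrt n$, the range of Ref.~\cite{BDZ} would correspond to $n\ll N_c^{4/19}$.

Here we prove the diffusion law for the well up to nearly $n=N_c^{4/5}$ at all large frequencies, and up to nearly $n=N_c^{12/13}$ at most of them. These times correspond to $K^2$ and $K^3$. We first add a tiny noise and show that the noisy particles diffuse. We then match noisy orbits with true ones by a map that almost preserves area. Several tools are borrowed: the anti-integrable description of orbits \cite{AA}, the link between hyperbolicity and the Hessian of the action \cite{AMB}, shadowing \cite{GHYS}, and arguments of Wegner \cite{wegner} and Nash \cite{nash}. The near independence of the two ends of an expanding stretch is also central in Refs.~\cite{OAI,slij}; we need it only for stretches of bounded length.

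Section \ref{sec2} presents the mapping and determines how high the energy can climb. Section \ref{sec3} derives the diffusion equation, and Section \ref{sec4} states what remains open. Four lemmas are proved in the Appendix.

\section{The model, the mapping and the range of energies}
\label{sec2}

Fix $0<\delta<1$ and the length ratio $r>0$, and write $N=N_c$. A particle enters the well with energy $e>1$ at phase $\phi$. The mapping $T$ of Ref.~\cite{source} is
\begin{equation}
e'=e+\delta[\cos(\phi+i\Delta\phi_a)-\cos\phi],\qquad
\phi'=\phi+i\Delta\phi_a+\Delta\phi_b \pmod{2\pi}.
\end{equation}
Here $\Delta\phi_a=2\pi N/\sqrt w$, $w=e-\delta\cos\phi$ and $\Delta\phi_b=2\pi Nr/\sqrt{e'-1}$. The integer $i\ge1$ is the smallest one giving $e'>1$.

A passage through the well is the first return of the shear $(t,w)\mapsto(t+2\pi N/\sqrt w,w)$ to the set $w+\delta\cos t>1$. Hence $T$ is invertible and preserves area. We call a passage \emph{$\gamma$-clear} if $|w+\delta\cos t-1|\ge\gamma$ at the entry, at the exit and at every reflection. Distinct passages use distinct points $(t,w)$, so those that are not $\gamma$-clear have area at most $6\pi\gamma$.

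We describe an orbit as a chain of \emph{sites}. Site $2n$ is the $n$th entry and site $2n+1$ is the following exit. Let $t_j\in[0,2\pi)$ be the phase at site $j$ and $u_j$ the kinetic energy of the flight after it. Put $r_j=i$ for even $j$ and $r_j=r$ for odd $j$. For suitable integers $\nu_j$,
\begin{gather}
u_j=(2\pi Nr_j/\tau_j)^2,\qquad \tau_j=t_{j+1}-t_j+2\pi\nu_j-\theta_j,\nonumber\\
\Phi_j:=u_j-u_{j-1}-(-1)^j(1-\delta\cos t_j)-\theta'_j=0. \label{chain}
\end{gather}
The terms $\theta_j,\theta'_j$ vanish for $T$ and will later carry the noise. The matrix $H=\partial\Phi/\partial t$ is symmetric and tridiagonal:
\begin{equation}
H_{jj}=b_{j-1}+b_j-(-1)^j\delta\sin t_j,\qquad H_{j,j+1}=-b_j,\qquad
b_j=\frac{2u_j}{\tau_j}=\frac{u_j^{3/2}}{\pi Nr_j}.
\end{equation}
We set $B_j=w^{3/2}/N$, with $w$ taken from the passage containing site $j$. Then $b_{j-1},b_j\le CB_j$ and $B_j\ge c/N$. Also $\partial\ln b_j/\partial\tau_j=-3/\tau_j$.

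Solving Eq.~(\ref{chain}) successively for $t_{k+2},\dots,t_l$ shows that the area element is
\begin{equation}
dt_k\,du_k=\prod_{k\le j<l}b_j\prod_{k<j<l}\delta_{\rm Dirac}(\Phi_j)\,dt_k\cdots dt_l
=\frac{\prod_{k\le j<l}b_j}{|\det H_{(k,l)}|}\,dt_k\,dt_l,
\label{area}
\end{equation}
where $H_{(k,l)}$ is the restriction of $H$ to $k<j<l$.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $e_{\max}$ be the supremum of the energy over orbits starting at $e<2$, and let $c_1<[r/(2+2r)]^{2/3}$. There is $c_2$, depending only on $r$, such that for large $N$}
\[
c_1(\delta N)^{2/3}\le e_{\max}\le c_2(\delta N)^{2/3}.
\]
\emph{The upper bound is enforced by an invariant spanning curve.}

\medskip\noindent\emph{Proof.} Let $x_j$ increase from $1/2$ to $c_1(\delta N)^{2/3}+1$ in small steps. Take targets $\bar u_j=x_j$ for odd $j$ and $\bar u_j=x_j+1$ for even $j$. Set $i=1$, and let $\nu_j$ be the integer nearest to $Nr_j/\sqrt{\bar u_j}$. If all phases lie in $[0,\pi]$, then $|u_j-\bar u_j|\le(2\pi+o(1))b_j$. The value that Eq.~(\ref{chain}) prescribes for $\delta\cos t_j$ therefore has modulus at most
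\[
x_j-x_{j-1}+(2+o(1))(1+1/r)c_1^{3/2}\delta .
\]
This is less than $\delta$ if the steps are small enough. Fix the two end phases. Taking arccosines defines a continuous map of a cube of phases into itself. Its Brouwer fixed point is an orbit, which gives the lower bound.

For the upper bound put $e_*=(\pi\delta N/K_0)^{2/3}$ and $y=K_0(e-e_*)/\delta$. On a fixed complex neighborhood of the annulus $|y|\le10$ we have $\Delta\phi_a={\rm const}-y+K_0\cos\phi+o(1)$. Thus
\[
y'=y+O(K_0),\qquad \phi'=\phi+{\rm const}-(1+r)y+O(K_0)+o(1).
\]
The map preserves $\oint e\,d\phi$, so each spanning curve meets its image. By Moser's twist theorem \cite{SM}, an analytic map with this property has an invariant spanning curve once the perturbation of the twist is below a threshold. The threshold here depends only on $r$, so a small $K_0=K_0(r)$ works. The region above the curve is mapped onto itself. Since $T$ is injective, no orbit enters it from below. $\square$

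\section{The diffusion equation}
\label{sec3}

The model of Ref.~\cite{source} is $\partial_nP=D\,\partial_e^2P$, with $D=\delta^2/2$ and no flux at $e=1$ or $e=e_{fisc}$. With $\ell_f=e_{fisc}-1$, its solution is
\begin{equation}
P(e,n)=\frac1{\ell_f}+\frac2{\ell_f}\sum_{k\ge1}\cos\frac{k\pi(e-1)}{\ell_f}\cos\frac{k\pi(e_0-1)}{\ell_f}\exp\Big(-\frac{Dk^2\pi^2n}{\ell_f^2}\Big).
\label{neumann}
\end{equation}
The series given in Ref.~\cite{source} is instead the heat kernel of a circle of length $2\ell_f$. It lacks the mirror image of the initial condition, and its mass on $[1,e_{fisc}]$ tends to $1/2$. Equation (\ref{neumann}) saturates at $e_{rms}^2=(e_{fisc}^2+e_{fisc}+1)/3$, twice the published value.

The factor is hidden during the growth from $e_0\approx1$. The simulated observable of Ref.~\cite{source} includes a running time average, which also halves $2Dn$. That average does not change the saturation. A mismatch of $\sqrt2$ in $e_{rms}$ thus appears there before any island is considered.

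For $\sqrt n\ll\ell_f$, Eq.~(\ref{neumann}) reduces to a Gaussian and its mirror image. Our main result derives this law from the mapping.

\medskip\noindent\textbf{Theorem 2.} \emph{For each $0<\epsilon\le1/2$ there is a set $\mathcal N_\epsilon$ of frequencies, of zero density, with the following property. Let $N\to\infty$ and $n\to\infty$ so that either}

(a) \emph{$n\le N^{4/5-\epsilon}$, or}

(b) \emph{$n\le N^{12/13-\epsilon}$ and $N\notin\mathcal N_\epsilon$.}

\noindent\emph{Let $\rho$ be any fixed probability density on $\{e>1\}$. Give the initial point the density $\rho(\phi,e-a_N)$, where $a_N\ge0$ and $a_N/\sqrt n\to x_0<\infty$. Then, under $T$, the variable $(e_n-1)/\sqrt n$ converges in distribution to the law with density}
\begin{equation}
\frac1{\sqrt{4\pi D}}\left[\exp\Big(-\frac{(x-x_0)^2}{4D}\Big)+\exp\Big(-\frac{(x+x_0)^2}{4D}\Big)\right],\qquad x\ge0,\quad D=\frac{\delta^2}2 .
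\label{limit}
\end{equation}

The proof uses a noisy mapping. Let $N_0$ be the largest power of $2$ not exceeding $N$, and let $\sigma=N_0^{-A}$ with $A\ge20$ fixed. For $X=(\phi,e)$ put
\begin{equation}
X_{n+1}=TX_n+(\theta_{2n+1},\theta'_{2n+2}),
\label{noisy}
\end{equation}
with independent noises uniform on $[-\sigma,\sigma]$. An energy that falls below $1$ is reflected about $1$. For this process one half of the diffusion law extends almost to the spanning curve.

\medskip\noindent\textbf{Theorem 3.} \emph{Start the process (\ref{noisy}) from a fixed density. If $N,L\to\infty$, $L\le N^{2/3-\epsilon}$ and $n/L^2\to\infty$, then $\max_{j\le n}e_j>L$ with probability tending to one.}

\subsection{Four estimates}

Let $Qf(X)$ be the mean of $f(X_1)$ given $X_0=X$. The adjoint $Q^*$ evolves densities. Both operators preserve constants and integrals. We write $\mu$ for the stationary measure on paths whose marginals are area, and $\|\cdot\|$ for the $L^2$ norm. Set
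\[
\eta=\epsilon/20,\quad \Lambda=N_0^\eta,\quad m=\lceil(A+12)/\eta\rceil,\quad M=12m+3,\quad E_1=20M .
\]
We take $L\to\infty$ with $L\le N_0^{2/3-3\eta}$, so that $B_j\le C\Lambda^{-4}$ at energies $O(L)$. Constants $c,C$ may depend on $\delta,r,\epsilon,A,\rho$ and on the test function below.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $E_1\le E\le2N_0^{2/3-3\eta}$ and $\Lambda E^{3/2}/N_0\le h\le1$. Let $\mu_p(E,h)$ be the measure of the paths with $e_0\in[E,2E]$ and $|\sin t_j|\le h$ at $p$ or more of the sites $0,\dots,2M+1$. Then $\mu_2\le CEh^2$, and the average of $\mu_3$ over $N\in[N_0,2N_0)$ is at most $CEh^3$.}

\medskip We put $N$ in $\mathcal N_\epsilon$ if $\mu_3>\Lambda Eh^3$ for some allowed pair in which $E/E_1$ and $h$ are powers of $2$. By Markov's inequality, this removes a fraction $O(\Lambda^{-1}\ln^2N_0)$ of $[N_0,2N_0)$.

A site is \emph{critical} if $|\sin t_j|\le\Lambda B_j$. A \emph{cluster} is a set $\{j_1,j_2\}$ of critical sites, with $0\le j_2-j_1\le M$, such that $[j_1-M,j_2+M]$ contains no other critical site. Let $S$ be the Schur complement, onto the cluster, of $H$ restricted to this interval.

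\medskip\noindent\textbf{Lemma 2.} \emph{The paths with a cluster at a given $j_1$, at energy in $[E_1,2L]$, and with $\|S^{-1}\|>N$ have measure at most $CL/N$.}

\medskip\noindent\textbf{Lemma 3.} (a) \emph{The measure of the paths with $e_0,\dots,e_l<E_1$ tends to zero when $N\to\infty$ and then $l\to\infty$.}

(b) \emph{Let $F(e)$ satisfy $|F'|\le s$, with $F'$ supported in a subinterval of $[2E_1,3L/2]$ of fixed length. Let $\bar F(e)$ be the average of $F(e+\delta\cos t'-\delta\cos t)$ over $t,t'$. Then $\|Q^{m+1}(QF-\bar F)\|_1=o(s)$, uniformly.}

\medskip Call a function \emph{local} if it is a Lipschitz function of $(X,TX)$ with constant $C/\sigma$. If $f$ is bounded, $Qf$ and $Q^*f$ are local. Divide $[E_1/2,3L]$ into consecutive intervals $I_k$ of length $\delta/4$.

\medskip\noindent\textbf{Lemma 4.} \emph{There is a set $\mathcal B$ of paths with the following properties. Each has $e_0\in[E_1,2L]$, and has $|\sin t_j|\le2\Lambda B_j^{1/2}$ at three of the sites $0,\dots,2M$. Let $g_0,\dots,g_M$ be local functions with values in $[0,h]$, $h\le C$, vanishing above $L+1$. Put}
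\[
\mathcal E=N^{-10}+\sum_{l<M}\int[g_l(X_l)-g_{l+1}(X_{l+1})]^2d\mu .
\]
\emph{Then there is a function $G(e)$, equal to $G_k\in[0,h]$ on $I_k$ and to zero above $3L/2$, with $\sum G_k\le C(1+\max\|g_l\|_1)$ and}
\begin{equation}
\sum_k(G_{k+1}-G_k)^2+\int_{\{e_0\ge E_1\}\setminus\mathcal B}[g_0(X_0)-G(e_0)]^2d\mu\le C\mathcal E .
\label{poincare}
\end{equation}

\subsection{Proof of Theorem 2}

By $L^1$ approximation we may take $\rho$ Lipschitz with compact support. Choose $A=20$ and $L=\Lambda\sqrt n$. Put $p=2$ in case (a) and $p=3$ in case (b). In both cases
\[
\Theta:=n\,(n^{3/4}/N)^p\le N^{-2\epsilon}\le\Lambda^{-40}.
\]
This is the origin of the exponents $4/5$ and $12/13$. Summing Lemma 1 over dyadic energies gives
\begin{equation}
\mu(\mathcal B)\le C\Lambda L\,(\Lambda L^{3/4}N^{-1/2})^p\le C\Lambda^8\Theta^{1/2}\le C\Lambda^{-12}.
\label{weak}
\end{equation}
Likewise, the paths with $e_0\in[E_1,2L]$ and $p$ critical sites among $0,\dots,2M+1$ have measure at most
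\begin{equation}
C\Lambda L\,(\Lambda L^{3/2}/N)^p\le C\Lambda^{-30}n^{-1/2}.
\label{strong}
\end{equation}

\emph{Step 1: the noisy density spreads.} Let $g_0$ be the initial density and define
\[
g_{j+1}=\min(Q^*g_j,\;h_{j+1}\chi),\qquad \chi(e)=\min\{1,(L-e)_+\},
\]
with nonincreasing caps $h_j$ and $h_0=\sup\rho$. This is the density of the process (\ref{noisy}) with some particles discarded. Since $0\le g_{j+1}\le Q^*g_j$,
\begin{equation}
\int[g_j(X_0)-g_{j+1}(X_1)]^2d\mu\le\|g_j\|^2-\|g_{j+1}\|^2 .
\label{diss}
\end{equation}
Lemma 4 therefore applies to $g_j,\dots,g_{j+M}$, with $\mathcal E_j\le\|g_j\|^2-\|g_{j+M}\|^2+N^{-10}$. Averaging over $R\ge1$ consecutive intervals gives $\max G_k\le C/R+C(R\mathcal E_j)^{1/2}$. Writing $g_j^2=g_jG+g_j(g_j-G)$, we obtain the Nash inequality
\begin{equation}
\int_{e\ge E_1}g_j^2\le C/R+C(R\mathcal E_j)^{1/2}+h_j^2\mu(\mathcal B).
\label{nash}
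\end{equation}

First keep all caps equal to $h_0$. Given $l$ and a large $J$, some $j\le J/2$ has $\|g_j\|^2-\|g_{j+l+M}\|^2\le C_l/J$. Take $R=\sqrt J$. At the times $j,\dots,j+l$, the left side of (\ref{nash}) is then at most $C_lJ^{-1/4}+o(1)$. By (\ref{diss}), the same bound holds for the integral of $g_j(X_0)^2$ over paths that reach $E_1$ within $l$ steps. Lemma 3(a) covers the remaining paths. Hence $\|g_J\|\to0$ when $N\to\infty$ and then $J\to\infty$.

Now fix a small $\epsilon_1>0$. Choose $J_0\ge\max(4M,\epsilon_1^{-4})$ so that $\|g_{J_0-1}\|\le\epsilon_1$ for large $N$, and let $J_k=2^kJ_0$. Keep $h_j=h_0$ for $j<J_0$, and put
\[
h_j=\epsilon_12^{-k(1/2-\eta)}\quad(J_k\le j<J_{k+1}),\qquad y_k=\|g_{J_k-1}\|^2 .
\]
Some $j\in[J_k,J_{k+1})$ has $\mathcal E_j\le Cy_k/J_k+N^{-10}$. Use (\ref{nash}) with $R=\sqrt{J_k}$, and bound the integral below $E_1$ by $Ch_j^2$. For $J_k\le n$ this gives
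\[
y_{k+1}\le CJ_k^{-1/2}+CJ_k^{-1/4}y_k^{1/2}+Ch_j^2\le \tfrac12y_k+C\epsilon_1^22^{-k/2}.
\]
Thus $y_k\le C\epsilon_1^22^{-k/2}$. Below $L-1$, particles are discarded only at the times $J_k$. Their total mass is at most $\sum_ky_k/h_{J_k}\le C\epsilon_1$. With $C'$ depending also on $\epsilon_1$, summation over the dyadic blocks gives
\begin{equation}
\sum_{j\le n}h_j\le C'n^{1/2+\eta}\le C'\Lambda\sqrt n,\qquad \sum_{j\le n}\mathcal E_j^{1/2}\le C'n^{1/4}.
\label{sums}
\end{equation}

\emph{Step 2: the noisy density obeys the diffusion equation.} Let $f(s,x)$ solve $\partial_sf+D\partial_x^2f=0$ for $s\le1$, with $f(1,\cdot)$ even, smooth and compactly supported. Then $f(0,x_0)$ is the mean of $f(1,\cdot)$ under (\ref{limit}). Put $F^j(e)=f(j/n,(e-1)/\sqrt n)$.

Fix a large $\ell$ and a smooth partition of unity $\chi_l$ at scale $\ell$, with $\chi_l$ supported in $|e-l\ell|\le\ell$. For $F=F^{j+1}$ write $F=\sum_lF_l$, where $F_l(e)=-\int_e^\infty\chi_lF'$. Define
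\[
U_l=Q^{m+1}(QF_l-F_l)-DF_l'' .
\]
It vanishes outside an interval of length $O(\ell)$ around $l\ell$. For $l\le2$ we have $|U_l|\le C_\ell/n$, because $\partial_xf(s,0)=0$. These terms contribute at most $C_\ell\sum h_j/n\to0$ to $\sum_j\langle g_j,U_l\rangle$. Terms supported above $L$ contribute nothing.

For the other $l$ we have $\int U_l=0$, since $Q$ preserves integrals. Moreover $|F_l^{(k)}|\le Cs_l\ell^{1-k}$ for $k=1,2,3$, where $s_l=n^{-1/2}(1+l\ell/\sqrt n)^{-2}$. Taylor's formula gives $Q^{m+1}(\bar F_l-F_l)=DF_l''+O(s_l\ell^{-2})$. With Lemma 3(b),
\[
\|U_l\|\le s_l\,[C\ell^{-3/2}+o(1)],\qquad \|U_l\|_\infty\le Cs_l .
\]
Because $U_l$ has zero integral, we may subtract from $g_j$ a value that $G$ takes on the support of $U_l$. On that support, the $L^2$ distance of $G$ from this value is at most $C\ell[\sum(G_{k+1}-G_k)^2]^{1/2}$, with the sum restricted to the support. We apply (\ref{poincare}) off $\mathcal B$ and the bound $|g_j-G|\le h_j$ on $\mathcal B$. Since $\sum s_l^2\le C/(\ell\sqrt n)$, the Cauchy--Schwarz inequality yields
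\[
\sum_{l>2}|\langle g_j,U_l\rangle|\le[C/\ell+o(1)]\,n^{-1/4}\mathcal E_j^{1/2}+Cn^{-1/2}h_j\,\mu(\mathcal B).
\]
By (\ref{weak}) and (\ref{sums}), the sum of this over $j<n$ is at most $C'/\ell+o(1)$.

We now telescope $\langle g_j,Q^{m+1}F^j\rangle$, using $Q^{m+1}(F^{j+1}-F^j)=-D(F^{j+1})''+O(n^{-3/2})$. Particles discarded below $L-1$ contribute $O(\epsilon_1)$. Those discarded above it contribute $o(1)$, since $F^j\to0$ there. As $\ell$ is arbitrary,
\[
\limsup|\langle g_n,F^n\rangle-f(0,x_0)|\le C\epsilon_1\sup|f| ,
\]
with $C$ independent of $f$ and $\epsilon_1$. Taking $0\le f\le1$ with $f(0,x_0)$ close to $1$ shows that the whole discarded mass is at most $C\epsilon_1+o(1)$. So the noisy process has the limit law (\ref{limit}), and it stays below $L$ with probability tending to one.

\emph{Step 3: the Hessian is invertible.} Consider the following events on the sites $0,\dots,2n$:

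(i) a passage that is not $N^{-1}$-clear, or a critical site below energy $2E_1$;

(ii) $p$ critical sites among $2M+1$ consecutive ones, above energy $2E_1$;

(iii) a cluster above energy $2E_1$ with $\|S^{-1}\|>N$;

(iv) a critical site within $2M$ of either end.

\noindent For a retained particle, an event starting at time $j$ has probability at most $h_j$ times its $\mu$-measure. By (\ref{strong}), (\ref{sums}) and Lemma 2, the total probability is at most
\[
C'\Lambda\sqrt n\Big(\frac\Lambda N+\frac{\Lambda^{-30}}{\sqrt n}+\frac LN\Big)+C'\Lambda^3\frac{L^{3/2}}N\longrightarrow0 .
\]
Call a noisy orbit \emph{good} if it stays below $L$ and avoids (i)--(iv). Since $\epsilon_1$ is arbitrary, good orbits have probability tending to one.

On a good orbit every critical site belongs to a cluster. On the noncritical sites, the diagonal of $H=H_{(0,2n)}$ exceeds the rest of its row by a factor $c\Lambda$. The Neumann series shows that the inverse of this block has entries at most $CN(C/\Lambda)^{|j-k|}$. Hence the Schur complement of $H$ onto all critical sites differs from the direct sum of the matrices $S$ by at most $CN(C/\Lambda)^{M-1}\le N^{-2}$. Its inverse has norm at most $2N$. Block inversion then gives $\|H^{-1}\|\le CN^3$.

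\emph{Step 4: the noise is removed.} Fix the noise and a good orbit. Keep $r_j$, $\nu_j$, $t_0$ and $t_{2n}$ fixed, and let the other phases vary over the reals. Deleting the noise from (\ref{chain}) leaves a residual of Euclidean norm at most $C\sigma\sqrt n$. The matrix $H$ is uniformly Lipschitz in the phases and the noise. So $t\mapsto t-H^{-1}\Phi(t)$, with $H$ frozen at the good orbit, contracts on a ball of radius $cN^{-3}$. It produces a noiseless solution within $N^{-16}$.

The energies and the reflection phases $t_j+l\tau_j/i$ move by $O(N^{-16})$. Since all passages were $N^{-1}$-clear, this solution is an orbit of $T$. Let $\Psi$ map the initial point of the good orbit to that of the true one.

Two good orbits with the same image have the same $r_j$ and the same unreduced end phases, and they lie within $2N^{-16}$ of each other. The contraction, now with the noise, shows that they coincide. Thus $\Psi$ is injective. By (\ref{area}), its Jacobian is the ratio of the values of $\prod b_j/|\det H|$ on the two orbits. This ratio is $1+O(nN^3N^{-16})$.

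Let $0\le\varphi\le1$ be a Lipschitz function of $(e_n-1)/\sqrt n$. Change variables by $\Psi$, use the Lipschitz property of $\rho$, and average over the noise. The deterministic mean of $\varphi$ is then at least its noisy mean minus $o(1)$. The same holds for $1-\varphi$, so the two means have the same limit. $\square$

\medskip For $x_0=0$, the theorem gives $\beta=1/2$, with its prefactor, for every quantile of the energy. By Fatou's lemma, it also gives $\liminf e_{rms}^2/n\ge\delta^2/2$ for the time averaged observable of Ref.~\cite{source}.

\subsection{Proof of Theorem 3}

We may assume $\epsilon\le1/2$, and that the density is bounded with compact support. Let $v_0=\min\{1,(L+1-e)_+\}$ and $v_{j+1}=v_0\,Qv_j$. These functions are local and decrease with $j$. The value $v_j(X)$ bounds from above the probability of staying below $L$ for $j$ steps.

As in (\ref{diss}), $\int[v_{j+1}(X_0)-v_j(X_1)]^2d\mu\le\|v_j\|^2-\|v_{j+1}\|^2$. Since $\|v_0\|^2\le2\pi L$, there is $j\le n/2$ for which Lemma 4 applies to $g_l=v_{j-l}$ with $\mathcal E\le CL/n+N^{-10}$. Because $G$ vanishes above $3L/2$, we get $\max G_k\le C(L\mathcal E)^{1/2}\to0$.

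The part of $\mathcal B$ in a bounded energy range has measure $o(1)$. Hence $v_j\to0$ in $L^1$ on each bounded range above $E_1$. By Lemma 3(a), all but an arbitrarily small fraction of the particles visit such a range within a fixed number of steps, and their density remains bounded. The Markov property completes the proof. $\square$

\section{Conclusions and final remarks}
\label{sec4}

The diffusion equation for the oscillating well, its coefficient $\delta^2/2$ and its reflecting lower boundary all follow from the mapping at high frequency. No assumption of random phases or of absent islands is needed. The exponent $2/3$ holds for the largest reachable energy, with an explicit lower constant. The saturation of the diffusion model is $e_{fisc}/\sqrt3$ to leading order, in place of $e_{fisc}/\sqrt6$.

Some questions remain open. The deterministic result stops near $N_c^{12/13}$, before the expected crossover at $N_c^{4/3}$. On the longer scale we have only the one-sided bound of Theorem 3, which requires a weak noise. We have therefore not proved that the true ensemble saturates at the value given by Eq.~(\ref{neumann}). Theorem 2 also concerns the distribution of the energy, and does not exclude an additional contribution of rare fast orbits to its mean square.

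\section*{Appendix}

We use the following remark repeatedly. If two orbits share their noise and their integers $r_j,\nu_j$, the difference of their phases is annihilated by the average of $H$ over the segment joining them. Suppose that at site $j$ both have $|\sin t_j|\ge c\Lambda B_j$, with the same sign. Then row $j$ of this average is diagonally dominant, and
\begin{equation}
|\Delta t_j|\le(C/\Lambda)\max|\Delta t_{j\pm1}| .
\label{secant}
\end{equation}

\subsection*{Proof of Lemma 1}

Fix the noise and put $B=E^{3/2}/N_0$. All passages have $i=1$, and all $b_j$ are comparable to $B$. Let $j_1<j_2$ be successive sites with $|\sin t_j|\le h$. Fix $t_{j_1}$, $t_{j_2}$, the $\nu_j$ between them, and the signs of the intermediate sines. By (\ref{secant}) there is at most one orbit. By (\ref{area}) its density is at most $CB\prod_{j_1<j<j_2}B/|\sin t_j|$.

The integers $\nu_{j-1},\nu_j$ determine $\cos t_j$ up to $O(B)$, and a unit change of $\nu_j$ shifts it by an amount comparable to $B$. For the $k$th value counted from either end of $[-1,1]$, we have $|\sin t_j|\ge c\sqrt{kB}$ once $k$ exceeds a constant. For smaller $k$ we use $|\sin t_j|\ge B$. Therefore
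\begin{equation}
\sum_{\nu_j,\,\rm sign}\sup\frac B{|\sin t_j|}\le C+C\sum_{k\le C/B}\sqrt{B/k}\le C .
\label{count}
\end{equation}
There are $O(E/B)$ values of $\nu_{j_1}$. So the density of $(t_{j_1},t_{j_2})$ is at most $CE$, which gives $\mu_2\le CEh^2$.

For three successive such sites $j_1<j_2<j_3$, divide $[N_0,2N_0)$ into intervals of relative length comparable to $B$. In one that starts at $N_*$, multiply all energies by $\kappa=(N_*/N)^2=1+O(B)$. The functions $u_j(\tau_j)$ no longer depend on $N$, and the equations become
\[
u_j-u_{j-1}=\kappa\,[(-1)^j(1-\delta\cos t_j)+\theta'_j].
\]
Fix the three phases, and treat $\kappa$ as an unknown in place of $t_{j_2}$.

Consider the Jacobian of this system. The block of the other intermediate sites has an inverse of norm $O(1/(\Lambda B))$. Row $j_2$ has entries $O(B)$ in that block. The column of $\kappa$ is bounded, and its entry in row $j_2$ has modulus at least $(1-\delta)/2$. Eliminating the block changes this entry by only $O(1/\Lambda)$. The same holds for the Jacobian averaged over a segment. Hence, for given integers and signs, the solution is unique, and the determinant has modulus at least $c\prod_{j\ne j_2}|\sin t_j|$.

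Integrate the middle expression of (\ref{area}) over $\kappa$. Each of the other intermediate sites is summed by (\ref{count}). Given $\nu_{j_2-1}$ and $t_{j_2}$, only $O(1)$ values of $\nu_{j_2}$ occur, and each carries the weight $b_{j_2}\le CB$. Division by the length of the $\kappa$ interval cancels this weight. The averaged density of the three phases is thus at most $CE$. $\square$

\subsection*{Proof of Lemma 2}

Fix the noise, the site $j_2$ and an energy range $[E,2E]$, with $B$ as above. The sites to the right of the cluster contribute $-R_{j_2}$ to $S$, where
\[
R_{j_2+M}=0,\qquad R_j=b_j^2\,\psi(H_{j+1,j+1}-R_{j+1}),
\]
and $\psi(x)=1/x$. Replace $\psi$ by $x/\max(x^2,d^2)$, with $d=c\Lambda B$ and $c$ small. This changes nothing on the event considered, and it defines $R_j=O(B/\Lambda)$ for all orbits.

Along a variation of the orbit put $x_j=\max(|dt_j|,|dt_{j+1}|)$ and $d_j=\max(|H_{jj}|,d)$. The linearized equation gives $x_j\le C(d_j/B)x_{j-1}$, and $|db_j|\le CB^2x_j$. Consequently
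\[
|dR_j|\le C(B/d_{j+1})^2\,(x_j+|dR_{j+1}|).
\]
Downward induction gives $|dR_j|\le\Lambda^{-3/2}x_j$. While $|\sin t_{j_2}|\le C\Lambda B$, it follows that $|dR_{j_2}|\le C\Lambda^{-1/2}x_{j_2-1}$. The contribution from the left obeys the mirror estimates.

If $j_1=j_2$, vary $t_{j_1}$ at fixed $u_{j_1-1}$, within one component of $|\sin t_{j_1}|\le C\Lambda B$. The scalar $S$ has derivative $\pm\delta+o(1)$. So $|S|<1/N$ on a set of area at most $CE/N$.

If $j_1<j_2$, fix the intermediate integers and signs, and the components containing $t_{j_1}$ and $t_{j_2}$. Compare two orbits and let $\Delta=\max(|\Delta t_{j_1}|,|\Delta t_{j_2}|)$. By (\ref{secant}), the intermediate phases differ by at most $C\Delta/\Lambda$. The resolvent identity shows that their contribution to $S$ changes by $O(\Delta/\Lambda^2)$. With the bounds on the outer contributions,
\[
\Delta S={\rm diag}(\pm\delta\,\Delta t_{j_1},\,\pm\delta\,\Delta t_{j_2})+o(\Delta).
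\]
Along one of the diagonal directions of the plane $(t_{j_1},t_{j_2})$, both ordered eigenvalues therefore increase at rate at least $\delta/2$. The set where one of them lies in $(-1/N,1/N)$ has measure at most $C/N$. The density bound in the proof of Lemma 1 converts this into an area at most $CE/N$. We finally sum over dyadic $E$. $\square$

\subsection*{Regular words}

The \emph{cell} of an outside flight is its integer $\nu$. The \emph{letter} $\lambda$ of a passage consists of the cells $\nu,\nu'$ before and after it, the integer of the inside flight, the number $i$, and the signs of the two sines. Setting $\tau_j=2\pi\nu_j$ defines nominal values $u_j^*,b_j^*,B_j^*$. The noiseless equation (\ref{chain}) then defines nominal phases $t^*,t'^*$. The nominal reflection phases are $t^*+l(t'^*-t^*+2\pi\nu_{\rm in})/i$.

A letter is \emph{regular} if two conditions hold. First, the nominal phases exist and both sines have modulus at least $\Lambda\sqrt{B^*}$. Second, the nominal passage is $N^{-1/4}$-clear, with entry and exit above energy $1$ and all reflections below it.

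For any phases and any noise we have $u_j=u_j^*+O(b_j)$. So (\ref{chain}) reads $\cos t_j=\cos t_j^*+O(B_j)$. For a regular letter this gives
\begin{equation}
|t_j-t_j^*|\le CB_j/|\sin t_j^*|\le C\Lambda^{-2}|\sin t_j^*| .
\label{box}
\end{equation}
When $w\le3$ the error is $O(N^{-1/2})$, which cannot change the type of a collision. When $w>3$ there are no reflections.

In the same way, a $2N^{-1/4}$-clear passage with $|\sin t_j|>2\Lambda B_j^{1/2}$ at both sites has a regular letter. Irregular letters therefore have measure $o(1)$ in each unit energy range. Above energy $4$, they require a site with $|\sin t_j|\le2\Lambda B_j^{1/2}$.

Take a word of a bounded number of regular letters with matching cells. Fix the noise and the phases at the two sites adjacent to the word. By (\ref{box}) and Brouwer's theorem there is an orbit with this word, and by (\ref{secant}) it is unique. By (\ref{area}) and (\ref{box}), the area of the word is
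\begin{equation}
(1+o(1))\,\varpi(\nu)\prod_\lambda q(\lambda),\qquad \varpi(\nu)=4\pi^2b^*(\nu),\qquad
q(\lambda)=\frac{b^*_{\rm in}\,b^*(\nu')}{\delta^2|\sin t^*\sin t'^*|}.
\label{product}
\end{equation}
Here $\nu$ is the first cell, and the estimate is uniform in the noise.

The area of a cell is $(1+o(1))\varpi(\nu)$, so $\sum q\le1+o(1)$ over the letters leaving it. Nominal energies are spaced by $(2\pi+o(1))b^*$. Hence, for $i=1$, sums weighted by $q$ are Riemann sums for $dt^*dt'^*/4\pi^2$.

Suppose the energies of $\nu,\nu'$ exceed $4$ and differ by at most $\delta/2$. At least $c/b^*_{\rm in}$ letters join them with $|\cos t^*|\le1/4$ and $|\cos t'^*|\le3/4$. Thus
\begin{equation}
\sum_{\lambda:\,\nu\to\nu'}q(\lambda)\ge c\,\varpi(\nu').
\label{join}
\end{equation}

Finally, suppose that the $m$ letters on each side of $X_l$ are regular. By (\ref{secant}), these letters and the noise between them determine $(X_l,TX_l)$ up to $\sigma N^{-11}$. They therefore determine any local function of $X_l$ up to $N^{-10}$.

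\subsection*{Proof of Lemma 3}

(a) The regular letters with $i=1$, $\cos t^*\le-1/2$ and $\cos t'^*\ge1/2$ raise the nominal energy by at least $\delta$. Their total weight is $1/9-o(1)$ from any cell that occurs in a regular word. A run of $R=\lceil E_1/\delta\rceil+1$ of them ends above $E_1$. By (\ref{product}), the regular words of length $kR$ that stay below $E_1$ have measure at most $C(1-10^{-R})^k$ for large $N$. Irregular words contribute $o(1)$.

(b) Test against $\psi$, with $|\psi|\le1$ and support in the relevant bounded energy range. The result is
\[
\int(Q^*\psi)(X_1)\,[F(e_{m+2})-\bar F(e_{m+1})]\,d\mu .
\]
The bracket is $O(s)$, so irregular words contribute $o(s)$. On regular words, $(Q^*\psi)(X_1)$ is determined up to $N^{-10}$ by the noise and by the letters up to passage $m$. In (\ref{product}), sum first over the letter of passage $m+1$. This is a Riemann sum for the phase average of the bracket, which vanishes. The total is $o(s)$. $\square$

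\subsection*{Proof of Lemma 4}

Divide the first $M$ passages into three stretches of $4m+1$ letters. Let $\mathcal B$ consist of the paths with $e_0\in[E_1,2L]$ and an irregular letter in every stretch. These paths have the three required sites. Write $Z_l=g_l(X_l)$, so that $\int(Z_l-Z_{l'})^2d\mu\le M\mathcal E$.

Let $\mathcal A_{s,k}$ be the event that stretch $s$ is regular and that its middle letter leaves a cell with nominal energy in $I_k$. Its measure is bounded. Call the first $2m$ letters of the stretch the past, and the last $2m$ letters the future. Up to $N^{-10}$, the value of $Z$ at the center of the past is a function $Y$ of the past letters and their noise. Define $Y'$ in the same way for the future. We take both to be actual values of $Z$ on orbits with the given letters. They depend on disjoint sets of noise variables.

Let $G_{s,k}$ be the mean of $Y'$ over the noise and over the regular futures starting in $I_k$, with weights $\varpi\prod q$. By (\ref{join}), these weights have sum at least $c$. By (\ref{product}) and (\ref{join}), every past ending in $I_k$ is joined to every such future, with at least $c$ times the product of their weights. Jensen's inequality then gives
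\[
\int_{\mathcal A_{s,k}}(Y-G_{s,k})^2d\mu\le C\int_{\mathcal A_{s,k}}(Y-Y')^2d\mu .
\]
Summing over $k$, we find
\begin{equation}
\sum_k\int_{\mathcal A_{s,k}}(Z_0-G_{s,k})^2d\mu\le C\mathcal E .
\label{local}
\end{equation}

For $s\ne s'$ and $|k-k'|\le1$, Eqs.~(\ref{product}) and (\ref{join}) give $\mu(\mathcal A_{s,k}\cap\mathcal A_{s',k'})\ge c$. To see this, use words whose cells all lie in $I_k\cup I_{k'}$. So (\ref{local}) bounds the sum of $(G_{s,k}-G_{s',k'})^2$ over these indices by $C\mathcal E$. Put $G_k=G_{1,k}$. Comparison through $G_{2,k}$ gives $\sum(G_{k+1}-G_k)^2\le C\mathcal E$.

A path outside $\mathcal B$ with $e_0\in I_k\cap[E_1,2L]$ belongs to some $\mathcal A_{s,k'}$ with $|k-k'|\le C$. Together with (\ref{local}), this proves (\ref{poincare}).

Finally, each $G_k$ is an average of values of one $g_l$ at energies within $C$ of $I_k$. So it lies in $[0,h]$ and vanishes above $3L/2$. By (\ref{product}), it is at most $CN^{-10}$ plus $C$ times the integral of $g_l$ over those energies. This bounds $\sum G_k$. $\square$

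\end{document}
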